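\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\pa{\partial}
\def\ad{\mathrm{ad}\,}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\I{{\cal I}}
\def\K{{\cal K}}
\def\L{{\cal L}}
\def\N{{\cal N}}
\def\P{{\cal P}}
\def\U{{\cal U}}
\def\n{{\mathfrak n}}
\newcommand{\st}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}\Large\bf A criterion for Drinfeld-Sokolov reduction\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
We determine when a loop algebra $\A$, two $\Z$-gradations $d_1,d_0$ and a regular semisimple element $\Lambda$ give rise to a hamiltonian Drinfeld-Sokolov hierarchy. This happens if and only if ${\rm Im}(\ad\Lambda)$ meets the subspace of nonpositive $d_1$-grade and positive $d_0$-grade trivially. For nonregular $\Lambda$ the condition remains necessary, and we obtain a sufficient condition that contains the one of Delduc, Feh\'er and Gallot. The construction uses a field dependent splitting of $\A$ and yields a linear family of compatible local Poisson brackets. It supplies the first Poisson bracket missing from the nonstandard reduction, and it admits new input data for every affine Lie algebra. Among the examples are $sl(n)$ hierarchies with $k(n-1)$ fields and $1+\lceil 2k/n\rceil$ local brackets, for all coprime $k$ and $n$.
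\end{quote}

\section{Introduction}

The construction of Drinfeld and Sokolov \cite{DS}, in the general form of \cite{Prin1,Prin2}, starts from a loop algebra $\A$, two $\Z$-gradations $d_1,d_0$, and a semisimple element $\Lambda$ of $d_1$-grade $k>0$. We write $d_1$-grades as superscripts and $d_0$-grades as subscripts. The KdV type system then lives on the gauge classes of the operators
\begin{equation}
\L=\pa_x+\Lambda+q(x),\qquad q(x)\in\A^{<k}_{\geq0}:=\A^{<k}\cap\A_{\geq0}.
\label{L}\end{equation}
In \cite{Prin1,Prin2} it is assumed that $\A^{>0}\subset\A_{\geq0}$ and $\A^0\subset\A_0$. Delduc, Feh\'er and Gallot \cite{DFG} showed that it is enough to have
\begin{equation}
\A^{>0}\subset\A_{\geq0},\qquad
\A^0=\A^0_{\geq0}\oplus\beta^0\quad\hbox{for a subalgebra}\quad\beta^0\subset{\rm Ker}(\ad\Lambda).
\label{old}\end{equation}
In this way they recovered the nonstandard Gelfand-Dickey hierarchies \cite{Kup,OS}. They left open the problems of finding further input data and of identifying the first Poisson bracket of these hierarchies in the matrix formalism. Later work enlarged the class of admissible Heisenberg subalgebras \cite{BZF} and of the ${\cal W}$-algebras known to carry a hierarchy \cite{DSKV,DJKV}. To our knowledge it neither removed (\ref{old}) nor gave a necessary and sufficient condition.

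A classical example shows that (\ref{old}) is too restrictive. The energy-dependent Schr\"odinger equation
\begin{equation}
\psi_{xx}=\Big(\lambda^k+\sum_{i=0}^{k-1}u_i\lambda^i\Big)\psi
\label{eds}\end{equation}
carries a hierarchy with $k+1$ compatible local Poisson brackets \cite{MA,AF,FRS}. It has the form (\ref{L}) with $\Lambda=e_{12}+\lambda^ke_{21}$. However, for $k\geq3$ the element $\lambda^{-1}e_{12}$ has positive $d_1$-grade and negative $d_0$-grade.

We show that (\ref{old}) should be replaced by the single condition
\begin{equation}
{\rm Im}(\ad\Lambda)\cap\A^{\leq0}_{>0}=\{0\}.
\label{crit}\end{equation}
Its $d_1$-grade zero part already appears in \cite{DFG} as a consequence of (\ref{old}). Our results are the following.
\begin{itemize}
\item For regular $\Lambda$, condition (\ref{crit}) is necessary and sufficient for the construction to work (Theorem 3). It is necessary for all semisimple $\Lambda$ (Theorem 2).
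\item For arbitrary semisimple $\Lambda$ the construction works under a condition that includes (\ref{old}) and allows both of its parts to fail. It produces a linear family of compatible local Poisson brackets, whose dimension can be arbitrarily large (Theorem 1 and Proposition 1).
\item The first bracket asked for in \cite{DFG} belongs to this family, and data violating (\ref{old}) exist for every affine Lie algebra (section 3).
\end{itemize}

The main difficulty is that a constant splitting of $\A$ no longer gives flows tangent to (\ref{L}). We use a splitting that depends on $\L$ through the dressing transformation, so the Jacobi identity does not follow from the usual r-matrix theorem. Our proof of it is modelled on the way in which two Dirac structures define a Poisson structure \cite{LWX,LM}, but uses no result from that theory. Obtaining compatible brackets by multiplication with a function of $\lambda$ is an idea of \cite{RS}. The closest earlier examples are the `hidden' KdV and Boussinesq hierarchies of \cite{MMM,KMM}. In those papers (\ref{eds}) and a third order operator from \cite{AFL} are related to the lower Birkhoff strata of the Sato Grassmannian.

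Section 2 contains the general theory. We fix the setting in subsection 2.1, construct the hierarchies in subsection 2.2, and prove the criterion in subsection 2.3. Section 3 is devoted to applications, and section 4 to open questions.

\section{A general construction and its domain of validity}

\subsection{Input data and dressing}

Let $\A\subset\G\otimes\C[\lambda,\lambda^{-1}]$ be the loop algebra of a complex simple Lie algebra $\G$, twisted by an automorphism of order $r\geq1$ \cite{Kac}. It is a module over $\C[\lambda^r,\lambda^{-r}]$. We denote by $\langle\ ,\ \rangle$ the $\lambda^0$-coefficient of a nondegenerate invariant form on $\G$. The gradations are given by derivations with integer eigenvalues,
\[
d_i=N_i\lambda\pa_\lambda+\ad K_i,\qquad N_i>0,
\]
where $K_0,K_1$ are commuting semisimple elements of $\A\cap\G$. The form pairs $\A^j_m$ with $\A^{-j}_{-m}$.

Let $\Lambda\in\A^k_{\geq0}$, $k>0$, be semisimple. Putting $T=\ad\Lambda$, this means that
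\[
\A=\K\oplus\I,\qquad \K={\rm Ker}\,T,\quad\I={\rm Im}\,T .
\]
The spaces $\K$ and $\I$ are $d_1$-graded and are the annihilators of each other. We write ${\cal C}$ for the center of $\K$, and set
\[
U=\A^{<k}_{\geq0},\qquad \n=\A^{<0}_{\geq0},\qquad \alpha=\A^{\geq0}_{\geq0},
\]
so that $\A_{\geq0}=\alpha\oplus\n$. The derivation $N_1d_0-N_0d_1$ has finitely many eigenvalues and is positive on $\n$. Hence $U$ is finite dimensional and $\n$ acts nilpotently. As in \cite{DFG}, we assume throughout the nondegeneracy condition
\begin{equation}
\K\cap\n=\{0\}.
\label{nd}\end{equation}
We call $\Lambda$ {\em regular} if $\K$ is abelian. In that case $\K$ lies in a Cartan subalgebra of $\G\otimes\C(\lambda)$, so (\ref{nd}) is automatic.

Let $Q$ be the space of operators (\ref{L}) with smooth periodic $q$. The gauge group $\N$ consists of the transformations $\L\mapsto e^{\ad\gamma}\L$ with $\gamma(x)\in\n$. A hat denotes completion by formal series whose $d_1$-grades are bounded above. A function on $Q$ with values in $\hat\A$ is called {\em polynomial} if its graded components are differential polynomials in $q$. Local functionals are integrals of differential polynomials, and we allow coefficients depending smoothly on $x$. We put
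\[
(X,Y)=\int dx\,\langle X,Y\rangle,\qquad DX=[\L,X].
\]
The derivation $D$ is skew with respect to $(\ ,\ )$.

The next two lemmas go back to \cite{DS}. Choose a $d_1$-graded space $V$ with $U=V\oplus T\n$, and let $Q_V\subset Q$ be defined by $q(x)\in V$.

\st{Lemma 1}{Every gauge orbit meets $Q_V$ in exactly one point. This point and the gauge transformation leading to it are polynomial in $q$.}

\pf The grade $j$ component of the transformed potential is $q^j-T\gamma^{j-k}$ plus a differential polynomial in the components $q^{>j}$ and $\gamma^{>j-k}$. By (\ref{nd}), exactly one $\gamma^{j-k}$ puts it into $V$. The claim follows by descending induction on $j$.\qed

\st{Lemma 2 {\rm(\cite{DS,Prin1}; Lemma 1 of \cite{DFG})}}{There is a unique $F(x)\in\hat\I^{<0}$ such that $G=e^{\ad F}$ satisfies $G\L=\pa_x+\Lambda+h$ with $h(x)\in\hat\K^{<k}$. Both $F$ and $h$ are polynomial. Any other transformation in $\exp(\ad\hat\A^{<0})$ with this property has the form $e^{\ad K}G$ with $K(x)\in\hat\K^{<0}$.}

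We write $\tilde X=GX$ and $\tilde D=\pa_x+\ad(\Lambda+h)$. The operator $\tilde D$ preserves $\hat\K$ and $\hat\I$. On $\hat\I$ it is $T$ plus terms of lower grade. It is therefore invertible there, and the inverse lowers grades by at least $k$ and is a differential operator in each graded component.

For a variation $\delta\L=v$ with values in $U$, define $\theta\in\hat\A^{<0}$ by $\ad\theta=-(\delta G)G^{-1}$. Then
\begin{equation}
G\,\delta X=\delta\tilde X+[\theta,\tilde X],\qquad \tilde v=\delta h-\tilde D\theta .
\label{var}\end{equation}
For a constant $b\in{\cal C}$ put $B_b=G^{-1}b$ and $\H_b=(b,h)$. Since $\tilde Db=0$, we get
\begin{equation}
DB_b=0,\qquad \delta\H_b=(B_b,v).
\label{grad}\end{equation}
In particular, $\H_b$ is gauge invariant.

\subsection{KdV type systems and their Poisson brackets}

We call a $d_1$-graded subalgebra $\B\subset\K$ {\em admissible} if
\begin{equation}
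\K^{<0}\subset\B\subset\K^{<k},\qquad [\B,\K^{<k}]\subset\K^{<k},\qquad
\A^j=\A^j_{\geq0}\oplus\B^j\quad\forall j\geq0 .
\label{adm}\end{equation}
For example, under (\ref{old}) the subalgebra $\K^{<0}+\beta^0$ is admissible. In this subsection we fix an admissible $\B$ and define
\[
\beta=\hat\A^{<0}+\B,\qquad \beta_\L=G^{-1}\beta,\qquad \B^\circ=\hat\K\cap\B^\perp .
\]
Then $\beta_\L^\perp=G^{-1}(\hat\I^{\leq0}+\B^\circ)\subset\hat\A^{\leq0}$. The highest grade occurring in $\B^\circ$ is $-\kappa$, where
\[
\kappa=\min\{j\geq0\mid\B^j\neq\K^j\}\leq k .
\]

A {\em gradient} of a functional $f$ at $\L$ is a function $X(x)\in\hat\A$ such that $\delta f=(X,v)$ for every variation $v(x)\in U$. We say that it is {\em adapted} if
\begin{equation}
DX=y+z\qquad\hbox{with}\quad y\in\A_{>0},\quad\tilde z\in\B^\circ .
\label{adapt}\end{equation}

\st{Lemma 3}{(a) We have $\hat\A=\alpha\oplus\beta_\L$, and the projector $\P$ onto $\alpha$ is polynomial. (b) $D$ maps $\beta_\L$-valued functions into $\hat\A^{<k}$. (c) Every gauge invariant local functional has a polynomial adapted gradient.}

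\pf (a) If the top component of $X$ has grade $j\geq0$, write it as $a+s$ with $a\in\A^j_{\geq0}$ and $s\in\B^j$, and subtract $a+G^{-1}s$ from $X$. After finitely many steps we reach $\hat\A^{<0}\subset\beta_\L$. The sum is direct because the top component of a nonzero element of $\beta_\L$ has negative grade or lies in $\B$.

(b) By (\ref{adm}), $\tilde D$ maps $\beta$-valued functions into $\hat\A^{<k}$, and $G$ preserves $\hat\A^{<k}$.

(c) Let $X$ be any polynomial gradient. Gauge invariance says that $DX\perp\n$. Put $z'=\P^tDX\in\beta_\L^\perp$, where $\P^t$ is the transpose of $\P$. Then $y=DX-z'$ is orthogonal to $\alpha$ and to $\n$, hence lies in $\A_{\geq0}^\perp=\A_{>0}$. Write $\tilde z'=\tilde z+z''$ with $\tilde z\in\B^\circ$ and $z''\in\hat\I^{\leq0}$. Since $G^{-1}\tilde D^{-1}z''\in\hat\A^{\leq-k}\subset U^\perp$, subtracting it from $X$ gives another gradient, and this one is adapted.\qed

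The Poisson brackets will be labelled by the vector space
\begin{equation}
\Phi=\{\phi\in\C[\lambda^r,\lambda^{-r}]\mid \phi\A_{>0}\subset\A_{\geq0},\ \ \phi\B^\circ\subset\hat\K^{<k}\}.
\label{Phi}\end{equation}
It always contains $1$. If $r=N_0=1$, as for the homogeneous gradation of an untwisted algebra, then $\Phi$ is spanned by the $\lambda^m$ with $-1\leq m<(k+\kappa)/N_1$. Thus
\begin{equation}
\dim\Phi=1+\left\lceil\frac{k+\kappa}{N_1}\right\rceil\geq2\qquad(r=N_0=1).
\label{count}\end{equation}

\st{Theorem 1}{Let $\B$ be admissible.

(i) For every $\phi\in\Phi$, the formula
\begin{equation}
\{g,f\}_\phi=(\phi X_g,y_f)+(z_g,\phi X_f),
\label{PB}\end{equation}
evaluated with adapted gradients, defines a Poisson bracket on the gauge invariant local functionals. On $Q_V\simeq Q/\N$ it is given by a matrix differential operator whose coefficients are differential polynomials. It is linear in $\phi$, so all these brackets are compatible.

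(ii) The equations
\begin{equation}
\frac{\pa\L}{\pa t_b}=[\P B_b,\L],\qquad b\in{\cal C},
\label{flow}\end{equation}
define commuting polynomial flows on $Q/\N$, a phase space with $\sum_{j=0}^{k-1}(\dim\A^j-\dim\B^j)$ fields. For all $\phi\in\Phi$ and $b,b'\in{\cal C}$,
\begin{equation}
\frac{\pa f}{\pa t_{\phi b}}=\{f,\H_b\}_\phi,\qquad\{\H_b,\H_{b'}\}_\phi=0 .
\label{ham}\end{equation}}

\pf {\em Step 1: the hamiltonian vector fields.} Given an adapted gradient $X_f$, write $\phi X_f=a_f+w_f$ with $a_f\in\alpha$ and $w_f\in\beta_\L$. Since $D(\phi X_f)=\phi y_f+\phi z_f$, we may define
\begin{equation}
v_f:=\phi y_f-Da_f=Dw_f-\phi z_f .
\label{v}\end{equation}
The first expression lies in $\A_{\geq0}$, by (\ref{Phi}) and $\Lambda\in\A_{\geq0}$. The second lies in $\hat\A^{<k}$, by (\ref{Phi}) and Lemma 3(b). Hence $v_f$ takes values in $U$ and is a vector field on $Q$. Using $\alpha\perp\A_{>0}$ and $z\perp\beta_\L$, we find
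\begin{equation}
(X_g,v_f)=(w_g,y_f)+(z_g,a_f)=\{g,f\}_\phi .
\label{Xv}\end{equation}
The same orthogonality relations give
\[
\{g,f\}_\phi+\{f,g\}_\phi=(\phi X_g,DX_f)+(DX_g,\phi X_f)=0 .
\]
By (\ref{Xv}) the bracket does not depend on the choice of $X_g$. By skew-symmetry it does not depend on the choice of $X_f$ either.

\medskip\noindent{\em Step 2: gauge invariance and locality.} A gauge transformation $n=e^{\ad\gamma}$ preserves $U$, $\A_{>0}$ and the bilinear form. Lemma 2 gives $G(n\L)\,n=e^{\ad K}G(\L)$ with $K\in\hat\K^{<0}$, and $e^{\ad K}$ preserves $\B^\circ$ because $\B$ is a subalgebra containing $\K^{<0}$. So if $X$ is an adapted gradient of an invariant functional at $\L$, then $nX$ is one at $n\L$. Hence (\ref{PB}) is gauge invariant.

By Lemma 1 and the chain rule, a gradient of $f$ is obtained from $\delta f/\delta q_V$ by a differential operator with polynomial coefficients. The operations leading from it to $v_f$, and the projection of $v_f$ to $Q_V$, are of the same kind. This proves locality.

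\medskip\noindent{\em Step 3: the Jacobiator.} On pairs of $\hat\A$-valued functions define
\begin{align*}
[(a,y),(a',y')]&=([a,a'],[a,y']+[y,a']),\\
\big((a,y)\,|\,(a',y')\big)&=(a,y')+(y,a'),\\
\rho(a,y)&=\phi y-Da .
\end{align*}
The form $(\ |\ )$ is symmetric and invariant. For three invariant functionals $f_1,f_2,f_3$ with polynomial adapted gradients $X_i$, put
\[
\xi_i=(a_i,y_i),\qquad\eta_i=(w_i,z_i),\qquad\zeta_i=\xi_i+\eta_i=(\phi X_i,DX_i),
\]
and let $\delta_i$ be the derivative along $v_i=\rho(\xi_i)=-\rho(\eta_i)$. We have $(X_i,\rho(e))=(\zeta_i|e)$ for every pair $e$. The $\xi_i$ lie in the constant isotropic subalgebra $\A_{\geq0}\times\A_{>0}$, and the $\eta_i$ lie in the isotropic subspace $\beta_\L\times\beta_\L^\perp$. Thus $\delta_if_j=(\eta_j|\xi_i)$.

Let $\sum$ denote the sum over cyclic permutations of $1,2,3$. We must show that $J=\sum\delta_1\delta_2f_3$ vanishes. Introduce
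\[
\begin{array}{ll}
S=\sum(\eta_3|\delta_1\xi_2-\delta_2\xi_1),\qquad & S'=\sum(\xi_3|\delta_1\eta_2-\delta_2\eta_1),\\[1mm]
C=\sum(\eta_3|[\xi_1,\xi_2]), & C'=\sum(\xi_3|[\eta_1,\eta_2]),\\[1mm]
E=\sum(\eta_3|\delta_1\eta_2), & E'=(\eta_3|[\eta_1,\eta_2]).
\end{array}
\]
By skew-symmetry, $2J=\sum\delta_1\big((\eta_3|\xi_2)-(\eta_2|\xi_3)\big)$. The Leibniz rule turns this into
\begin{equation}
2J=S-S'.
\label{J1}\end{equation}
Skew-symmetry also gives $2J=\sum(X_3,\delta_1v_2-\delta_2v_1)$. Since $\delta_iD=\ad v_i$ and $D$ is a derivation,
\[
\delta_1v_2-\delta_2v_1=\rho(\delta_1\xi_2-\delta_2\xi_1-[\xi_1,\xi_2])
=-\rho(\delta_1\eta_2-\delta_2\eta_1+[\eta_1,\eta_2]).
\]
Pairing with $X_3$, summing, and using isotropy, we obtain
\begin{equation}
2J=S-C,\qquad 2J=-S'-C'-2E-3E'.
\label{J2}\end{equation}
Finally, $[\zeta_1,\zeta_2]=(\phi^2[X_1,X_2],\phi D[X_1,X_2])$ is annihilated by $\rho$. Therefore
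\[
0=(\zeta_3|[\zeta_1,\zeta_2])=C+C'+E'.
\]
Adding the two equations (\ref{J2}) and subtracting (\ref{J1}) now gives $J=-(E+E')$.

\medskip\noindent{\em Step 4: vanishing of $E+E'$.} Let $\theta_i$ correspond to $\delta_i$ as in (\ref{var}). The dressed pairs $\tilde\eta_i$ lie in the constant isotropic space $\beta\times\B^\circ$, so $(\tilde\eta_3|\delta_1\tilde\eta_2)=0$. By (\ref{var}) and invariance of the form,
\[
E=\sum\big(\tilde z_3,[\theta_1,\tilde w_2]+[\tilde w_1,\theta_2]\big),\qquad
E'=\sum\big(\tilde z_3,[\tilde w_1,\tilde w_2]\big).
\]
With $\sigma_i=\theta_i+\tilde w_i\in\beta$ this becomes
\begin{equation}
E+E'=\sum\big(\tilde z_3,[\sigma_1,\sigma_2]-[\theta_1,\theta_2]\big).
\label{EE}\end{equation}
Comparing (\ref{var}) with the second expression in (\ref{v}), we see that
\[
\tilde D\sigma_i=\delta_ih+\phi\tilde z_i\in\hat\K .
\]
As $\tilde D$ is injective on $\hat\I$, it follows that $\sigma_i\in\hat\K\cap\beta=\hat\B$. So $[\sigma_1,\sigma_2]\in\hat\B$ and $[\theta_1,\theta_2]\in\hat\A^{<0}$. Both are orthogonal to $\tilde z_3$, and (\ref{EE}) vanishes. This proves (i).

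\medskip\noindent{\em Step 5: the flows.} By (\ref{grad}), $B_b$ is an adapted gradient of $\H_b$ with $y=z=0$. Its vector field (\ref{v}) is $[\P B_{\phi b},\L]$, and (\ref{ham}) follows from (\ref{PB}) and (\ref{Xv}). Take $\phi=1$, and apply (\ref{ham}) to the components of $q_V$ integrated against arbitrary test functions. Step 2 then shows that the flows project to $Q/\N$, and the Jacobi identity shows that the projected flows commute. The number of fields is $\dim U-\dim\n=\sum_{j=0}^{k-1}\dim\A^j_{\geq0}$.\qed

\noindent{\em Remark 1.} Step 1 uses (\ref{adapt}) only to ensure that $z\in\beta_\L^\perp$ and $\phi z\in\hat\A^{<k}$. So if $\phi\in\Phi$ contains no positive powers of $\lambda$, formula (\ref{PB}) may be evaluated with any gradients, split as $DX=y+z$ with $y\in\A_{>0}$ and $z\in\beta_\L^\perp$. Under (\ref{old}), with $\B=\K^{<0}+\beta^0$, the space $\beta_\L=\beta$ is constant. For $\phi=1$ we then have $v_f=[\P X,\L]-(1-\P^t)[X,\L]$, which is the hamiltonian vector field of the r-matrix $\P-\frac12$. Thus the flows and the bracket of \cite{DFG} are recovered.

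\medskip\noindent{\em Remark 2.} There is also a Miura map. Replace $d_0$ by $d_0'=pd_0+d_1$ for a large integer $p$. This changes $\A_{\geq0}$ into $\A_{>0}+\A_0^{\geq0}$, and it leaves $\alpha$ and the admissibility of $\B$ unchanged. An adapted gradient on $Q$ restricts to an adapted gradient on the smaller space $Q'$. Hence the natural map $Q'/\N'\to Q/\N$ is Poisson for $\phi=1$ and intertwines the flows. Under (\ref{old}) the group $\N'$ is trivial, and this is the Miura map of \cite{DFG}.

\subsection{The criterion}

We now drop the assumption that an admissible subalgebra exists, and work on $Q_V$. We say that $b\in{\cal C}$ {\em generates a hamiltonian Lax flow} if there is an identity
\begin{equation}
[M,\L]=P\,\frac{\delta\H_b}{\delta q}\in V,\qquad M|_{q=0}=b .
\label{works}\end{equation}
Here $M$ is an $\A$-valued differential polynomial in $q$, and $P$ is a matrix differential operator with differential polynomial coefficients. Neither depends explicitly on $x$. This is a weak requirement, since we prescribe no formula for $M$ and ask for no Jacobi identity.

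If an admissible $\B$ exists, every $b\in{\cal C}^{\geq k}$ satisfies (\ref{works}). Indeed, the projection of (\ref{flow}) to $Q_V$ has $M=\P B_b+\gamma$ for some polynomial $\gamma\in\n$. At $q=0$ we have $\P B_b=b$ and $T\gamma\in V\cap T\n$, so $\gamma$ vanishes there.

\st{Theorem 2}{Suppose that $\lambda^m\Lambda$ generates a hamiltonian Lax flow for infinitely many positive multiples $m$ of $r$. Then (\ref{crit}) holds, and $\A^{\geq k}\subset\A_{\geq0}$.}

\pf {\em Step 1: a coisotropic subspace.} Let $\pi$ be the projector onto $\I$ along $\K$, and put
\[
\U=\C[T,T^{-1}]\,\pi U\subset\I .
\]
From $U=V+T\n$ and $\n\subset U$, induction on the grade gives $U\subset\C[T]V$. So $\U$ is already generated by $\pi V$. Since $T\A_{\geq0}\subset\A_{\geq0}$, we have $\U^j=\pi\A^j_{\geq0}$ for $0\leq j<k$. The annihilator ${\cal Z}$ of $\U$ in $\I$ is therefore a graded space, stable under $T^{\pm1}$, with
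\begin{equation}
{\cal Z}^{-j}=\I\cap\A^{-j}_{>0}\qquad(0\leq j<k).
\label{Z}\end{equation}
It follows that ${\cal Z}^{>-k}\subset\A_{>0}$. Now let $X\in{\cal Z}^i$ and $X'\in{\cal Z}^{-i}$, and choose $p$ with $|i+pk|<k$. Then
\[
\langle X,X'\rangle=\pm\langle T^pX,T^{-p}X'\rangle=0,
\]
because $\A_{>0}$ is isotropic. So ${\cal Z}$ is isotropic, that is, ${\cal Z}\subset\U$.

\medskip\noindent{\em Step 2: linearization.} For $Y=\sum_iY_i\pa_x^i\in\A[\pa_x]$, put $\ev\,Y=\sum_i(-T)^iY_i$. The map $\ev$ annihilates $(\pa_x+T)\A[\pa_x]$, and $Y-\ev\,Y$ belongs to that space.

Let $b\in{\cal C}$ satisfy (\ref{works}). Linearize $[M,\L]$ at $q=0$ in the direction $q=Y\epsilon$, where $Y\in V[\pa_x]$ and $\epsilon(x)$ is a scalar function. The result is $\dot Y\epsilon$, where $\dot Y\in V[\pa_x]$ is congruent to $[b,Y]$ modulo $(\pa_x+T)\A[\pa_x]$. Hence
\begin{equation}
\ev\,\dot Y=[b,\ev\,Y].
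\label{lin}\end{equation}
For $b=\lambda^m\Lambda$ this gives $\lambda^mTV\subset\C[T]V$. So $\U$ is stable under $\lambda^m$, and then so is ${\cal Z}$.

\medskip\noindent{\em Step 3: ${\cal Z}=0$.} Suppose that $0\neq X\in{\cal Z}$. Since ${\cal Z}\subset\U$, after applying a power of $T$ we may assume that $X\in\C[T]V$. Choose $Y\in V[\pa_x]$ with $\ev\,Y=X$, and write $Y=X+(\pa_x+T)\Gamma$ with $\Gamma\in\A[\pa_x]$. These choices do not depend on $m$.

Let $b=\lambda^m\Lambda$ satisfy (\ref{works}). The term of $B_b$ linear in $q$ lies in $\hat\I$, and by (\ref{grad}) it equals $(\pa_x+T)^{-1}[b,q]$. For $q=Y\epsilon$ it is
\[
\lambda^mT\,\Gamma\epsilon+\sum_{p\geq0}\lambda^mT^{-p}X\,(-\pa_x)^p\epsilon .
\]
The series takes values in $\hat{\cal Z}$, so it is orthogonal to $V$. For large $m$, the grades of $b$ and of $\lambda^mT\Gamma$ are too high to pair with $V$. By (\ref{grad}), $\delta\H_b/\delta q$ then vanishes at $q=0$ together with its derivative in the direction $Y\epsilon$. Now (\ref{works}) forces $\dot Y=0$, and (\ref{lin}) gives $\lambda^mTX=0$. This contradicts $0\neq X\in\I$.

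\medskip\noindent{\em Step 4: conclusion.} By (\ref{Z}) and duality, the equality
\begin{equation}
\A^j=\A^j_{\geq0}+\K^j
\label{dual}\end{equation}
holds for $0\leq j<k$. If it holds for some $j\geq0$, then $\I^{j+k}=T\A^j_{\geq0}\subset\A_{\geq0}$, so it holds for $j+k$. It thus holds for all $j\geq0$, which is the dual form of (\ref{crit}). Moreover $\I^{\geq k}\subset\A_{\geq0}$, so $\A^{\leq-k}_{>0}$ is orthogonal to $\I$. It therefore lies in $\K\cap\n=\{0\}$, and this means that $\A^{\geq k}\subset\A_{\geq0}$.\qed

\st{Theorem 3}{For regular $\Lambda$ the following are equivalent:

(a) condition (\ref{crit}) holds;

(b) an admissible subalgebra exists, so that Theorem 1 applies;

(c) every $b\in\K^{\geq k}$ generates a hamiltonian Lax flow;

(d) $\lambda^m\Lambda$ generates one for infinitely many positive multiples $m$ of $r$.}

\pf Assume (a). Then (\ref{dual}) holds for all $j\geq0$, and Step 4 above gives $\A^{\geq k}\subset\A_{\geq0}$. For $0\leq j<k$, choose any complement $\B^j\subset\K^j$ of $\A^j_{\geq0}$ in $\A^j$. Since $\K$ is abelian, $\K^{<0}+\sum_j\B^j$ is admissible. We saw before Theorem 2 that (b) implies (c), and (c) contains (d). Theorem 2 shows that (d) implies (a).\qed

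For $k=1$, Theorem 2 shows that the inclusion $\A^{>0}\subset\A_{\geq0}$ in (\ref{old}) cannot be avoided. For $k>1$ it can, as section 3 shows. We also record that nothing collapses under the reduction.

\st{Proposition 1}{In Theorem 1, the maps $b\mapsto\pa/\pa t_b$ on ${\cal C}^{\geq k}$ and $\phi\mapsto\{\ ,\ \}_\phi$ on $\Phi$ are injective.}

\pf Admissibility implies $\U=\I$. If the flow of $b$ vanishes on $Q_V$, then (\ref{lin}) gives $[b,V]=0$. Hence $b$ commutes with $\U=\I$ as well as with $\K$, so $b=0$. If $\{\ ,\ \}_\phi=0$, then by (\ref{ham}) the flow of $\phi\lambda^m\Lambda$ vanishes for all $m\in r\Z$. Taking $m$ large gives $\phi=0$.\qed

\section{Application to nonstandard and energy-dependent systems}

We first return to the systems of \cite{DFG}, and then turn to data that violate (\ref{old}).

\subsection{The first bracket of the nonstandard Gelfand-Dickey system}

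Assume (\ref{old}), with $\A$ untwisted and $d_0=\lambda\pa_\lambda$. By (\ref{count}), every such system is bi-hamiltonian, the first bracket being $\{\ ,\ \}_{\lambda^{-1}}$. We identify this bracket for the hierarchy
\[
\frac{\pa L}{\pa t_m}=[(L^{m/(n-1)})_{>0},L],\qquad
L=\pa^{n-1}+\sum_{i=1}^{n-1}u_i\pa^{n-1-i}+\pa^{-1}u_n .
\]
Let $\Tr$ be the Adler trace and $l_X=\Tr(LX)$. Let $P_0$ be the projector $X\mapsto X_0$ onto the coefficient of $\pa^0$, and let $\hat R=\frac12(P_{>0}-P_{\leq0})$. We use two facts established in subsection 3.2 of \cite{DFG} for the data chosen there. First, the linear problem $\L\Psi=0$ reduces to $L\psi=c\lambda\psi$ with a constant $c\neq0$. Second, the reduced bracket is the quadratic bracket of \cite{OS}:
\begin{align}
\{l_X,l_Y\}_1={}&\Tr\big(LX\hat R(LY)-XL\hat R(YL)\big)\nonumber\\
&+\Tr\big([L,Y]_0XL+[L,Y](LX)_0+(\pa_x^{-1}{\rm res}[L,Y])[X,L]\big).
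\label{quad}\end{align}

\st{Proposition 2}{For this system, $\{l_X,l_Y\}_{\lambda^{-1}}=c\,\Tr\big(L([\hat RX,Y]+[X,\hat RY])\big)$.}

\pf Let $\Sigma$ be the automorphism $\lambda\mapsto\lambda+\varepsilon$ of $\hat\A$. It preserves $\A_{\geq0}$ and the residue form $(X,Y)'=(\lambda X,Y)$. Since $\Sigma-1$ lowers the $d_1$-grade, it also preserves $Q$, $U$, $\n$ and $\beta$.

Use Remark 1, and divide $X,y,z$ by $\lambda$. The resulting $X'$ is a gradient for the residue form, and $DX'=y'+z'$ with $y'\in\A_{\geq0}$ and $(z',\beta)'=0$. Formula (\ref{PB}) becomes
\[
\{g,f\}_\phi=(\lambda\phi X'_g,y'_f)'+(z'_g,\lambda\phi X'_f)' .
\]
Everything here is covariant under $\Sigma$ except the factor $\lambda\phi$. Therefore
\[
\{g\circ\Sigma,f\circ\Sigma\}_1=\big(\{g,f\}_1+\varepsilon\{g,f\}_{\lambda^{-1}}\big)\circ\Sigma .
\]
On scalar operators $\Sigma$ acts by $L\mapsto L-c\varepsilon$. So $c^{-1}\{l_X,l_Y\}_{\lambda^{-1}}$ is the derivative of (\ref{quad}) along $L\mapsto L+\varepsilon$, namely
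\[
\Tr\big(X(\hat R+P_0)[L,Y]+[L,X]\hat RY+[L,Y]X_0\big).
\]
The operator $\hat R+P_0=\frac12(P_{\geq0}-P_{<0})$ is skew. The expression thus equals $\Tr([L,X]\hat RY-[L,Y]\hat RX)$, as claimed.\qed

Up to the factor $c$ this is the linear bracket of \cite{OS}, which answers the question raised at the end of \cite{DFG}.

\subsection{Energy-dependent Drinfeld-Sokolov operators}

Let $\A$ be untwisted. Denote by $e_i$ the simple root vectors of $\G$, by $e_{\pm}$ the highest and lowest root vectors, by $h_\G$ the Coxeter number, and by $\rho^\vee$ the half sum of the positive coroots. The analogue of (\ref{eds}) is given by
\begin{equation}
\Lambda=\sum_ie_i+\lambda^ke_-,\qquad d_1=h_\G\lambda\pa_\lambda+k\,\ad\rho^\vee,\qquad d_0=\lambda\pa_\lambda .
\label{eddata}\end{equation}
Here $\Lambda$ has $d_1$-grade $k$, and it is regular semisimple, being a cyclic element \cite{Kac}.

\st{Proposition 3}{The data (\ref{eddata}) satisfy the conditions of Theorem 3 exactly when $k=1$, or $\G=sl(2)$, or $\G=sl(3)$ and $k=2$.}

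\pf The element $\lambda^{-1}e_+$ has $d_1$-grade $k(h_\G-1)-h_\G$. By Theorem 2 this must be less than $k$, which leaves only the listed cases. For $k=1$ we have $\A^{\geq0}_{<0}=0$. For $sl(2)$, the space $\A^{\geq0}_{<0}$ is spanned by the $\lambda^{-p}e_{12}$ with $1\leq p\leq k/2$, and these occur in $\lambda^{-p}\Lambda\in\K$. For $sl(3)$ and $k=2$ it is spanned by $\lambda^{-1}e_{13}$, which occurs in $\lambda^{-1}\Lambda^2\in\K$. So (\ref{dual}) holds in each case.\qed

This extends to all simple Lie algebras a rigidity that was observed for scalar operators in \cite{AFL,KMM}.

As a check on Theorem 1, we compute the brackets for $sl(2)$, using the trace form. Here $\B=\K^{<k}$, and $\Phi$ is spanned by $\lambda^{-1},\dots,\lambda^{k-1}$. Take $\L=\pa_x+e_{12}+ue_{21}$, where $u$ is the potential in (\ref{eds}). For every series $\chi$ there is a unique traceless matrix $X$ with $X_{12}=\chi$ and $DX$ proportional to $e_{21}$. It satisfies
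\[
DX=({\cal J}\chi)e_{21},\qquad{\cal J}=-\tfrac12\pa_x^3+2u\pa_x+u_x .
\]
For $\chi=\sum_i\lambda^{-i}\delta f/\delta u_i$ this $X$ is a gradient of $f$. We have $y=({\cal J}\chi)_{>0}e_{21}$, because the remainder of $DX$ lies in $\hat\A^{\leq-k}\subset\beta_\L^\perp$. Adapting $X$ leaves $y$ unchanged and alters $\chi$ by $O(\lambda^{-k})$. Elements of $\beta_\L$ have upper right entry $O(\lambda^{-1})$. So the projection of (\ref{v}) to $Q_V$ is
\[
\delta u=\lambda^m({\cal J}\chi)_{>0}-{\cal J}(\lambda^m\chi)_{\geq0},\qquad-1\leq m\leq k-1 .
\]
These are the $k+1$ hamiltonian operators of \cite{AF,FRS}.

\subsection{New input data}

The obstruction in Proposition 3 is a property of the particular data (\ref{eddata}). Other choices generalize (\ref{eds}) to every rank.

\st{Proposition 4}{Let $n\geq2$ and $k\geq1$ be coprime. There is a quadruplet for $\A=sl(n)\otimes\C[\lambda,\lambda^{-1}]$ whose hierarchy has $k(n-1)$ fields and $1+\lceil2k/n\rceil$ linearly independent, compatible, local Poisson brackets. For $k\geq2$ it violates the first condition in (\ref{old}).}

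\pf Let $\A$ act on $\C[\mu,\mu^{-1}]$, with $\lambda=\mu^n$. As a basis over $\C[\lambda,\lambda^{-1}]$ take $1$ and the $\mu^s$ with $k\leq s<k+n$, $n\nmid s$. Let $d_0=\lambda\pa_\lambda$ in this basis, let $d_1$ be the commutator with $\mu\pa_\mu$, and put $\Lambda=\mu^k$. Then $N_1=n$, and $\A_{\geq0}$ is the stabilizer of
\[
W=\C[\lambda]+\mu^k\C[\mu].
\]
In particular $\Lambda\in\A_{\geq0}$. The eigenvalues of $\Lambda$ are distinct, so it is regular, and $\K$ is spanned by the $\mu^j$ with $n\nmid j$.

An elementary matrix sending $\mu^{s'}$ to $\lambda^{-m}\mu^s$, with $m\geq1$, has $d_1$-grade $j=s-s'-mn$. This can be nonnegative only if $s'=0$. The nonnegative values of $j$ then run exactly once through the integers $0<j<k$ not divisible by $n$. For such $j$, the element $\mu^j\in\K^j$ does not preserve $W$, since $\mu^j\cdot1\notin W$. Hence $\B=\K^{<k}$ is admissible and $\kappa=k$. The number of fields is $\sum_{j=0}^{k-1}\dim\I^j=k(n-1)$. The number of brackets follows from (\ref{count}) and Proposition 1.\qed

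For $k=1$ this is the Gelfand-Dickey hierarchy. For $n=2$ it is (\ref{eds}) with odd $k$, and for $(n,k)=(3,2)$ it is the third order case of Proposition 3. We have not found the other members in the literature. For instance, $(n,k)=(3,4)$ gives $\Lambda=e_{21}+\lambda e_{32}+\lambda^3e_{13}$, with eight fields and four local brackets.

New data also exist for every affine type, twisted or not. Let $e_0,\dots,e_\ell$ be the Chevalley generators, $\alpha_0,\dots,\alpha_\ell$ the simple roots, and $s_0,\dots,s_\ell$ the simple reflections. Let $d_1$ be the principal gradation. The centralizer of $\sum_je_j$ is the principal Heisenberg subalgebra $\K$, which is abelian and has $\K^0=0$ and $\dim\A^j=\ell+\dim\K^j$ \cite{Kac}.

\st{Proposition 5}{Fix a node $i$, and define the $d_0$-grade of a root $\omega$ to be the coefficient of $\alpha_i$ in $s_i\omega$. Then Theorem 1 applies to every regular $\Lambda\in\K^k$ with $k>1$, for example to $\Lambda=\lambda^{pr}\sum_je_j$ with $p\geq1$. The hierarchy has $\sum_{j=0}^{k-1}\dim\A^j-1$ fields, and the first condition in (\ref{old}) fails.}

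\pf The reflection $s_i$ fixes the imaginary roots, so $N_0>0$. It permutes the positive roots other than $\alpha_i$, so $\A^{\geq0}_{<0}=\C e_i\subset\A^1$. Thus $\Lambda\in\A_{\geq0}$, and $\B=\K^{<0}+\C\sum_je_j$ is admissible.\qed

For untwisted $\A$ and $i=0$ we have $N_0=1$, so these systems are at least bi-hamiltonian. As an example take $\G=G_2$ and $k=5$. The generator of $\K^5=\lambda\K^{-1}$ is regular, and $N_1=6$, $\kappa=5$. We obtain a hierarchy with ten fields and three compatible local Poisson brackets.

\section{Discussion}

For regular $\Lambda$, the question of when the Drinfeld-Sokolov construction works on the phase space (\ref{L}) is settled by the linear algebra condition (\ref{crit}). In its dual form (\ref{dual}), the condition says that the part of $\A^{\geq0}$ missing from $\A_{\geq0}$ can be supplied by the centralizer of $\Lambda$. Nothing is missing in the standard construction. In \cite{DFG} something is missing in grade zero only, and in general this may happen in any grade below $k$. Formula (\ref{count}) shows that, when $r=N_0=1$, the number of local brackets grows with the range of grades over which the centralizer is used up in this way.

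For nonregular $\Lambda$ a gap remains. Condition (\ref{crit}) is necessary and the existence of an admissible subalgebra is sufficient, but we do not know whether the latter is also necessary. Formula (\ref{EE}) shows where the subalgebra property enters the Jacobi identity.

The results of \cite{MMM,KMM} suggest that the hierarchies violating (\ref{old}) describe solutions of the standard ones restricted to a locus where a tau function vanishes. Condition (\ref{dual}) would then express that the flows of grade less than $k$ are transversal to a Birkhoff stratum. We have neither used nor proved this interpretation. Establishing it would give a method for constructing solutions of the new systems.

\end{document}
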